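# Short proofs of the long-time theorems for the regularized Ericksen–Leslie system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gal and Tebou proved two main theorems on the long-time behaviour of a family of regularized Ericksen–Leslie systems: convergence of every energy solution to a single equilibrium, and existence of an exponential attractor. We give short proofs of both, with stronger conclusions. Convergence follows from one scalar differential inequality, obtained by minimizing the energy over the high modes. The attractor follows from the basic uniqueness estimate by a pigeonhole argument.

## 1. Known results and what is new

### Convergence to equilibrium

Gal and Tebou [GT, Theorem 5.4] prove that, under decaying forcing, the velocity of an energy solution tends weakly to zero. They also prove that the director converges at an algebraic rate in norms below $H^1$. Strong convergence in the energy space, without a rate, is obtained when $\theta+\theta_2\ge1$ and the director is uniformly bounded [GT, Theorem 5.5].

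Earlier results are due to Wu, Xu and Liu [WXL] for strong solutions, and to Petzeltová, Rocca and Schimperna [PRS] for weak solutions of a simplified model. Grasselli and Poiatti [GP] recently treated Cahn–Hilliard systems using only an energy inequality. The weak-solution proofs in [GT, PRS, GP] first identify the $\omega$-limit set by compactness. They then apply the infinite-dimensional Łojasiewicz–Simon inequality on a suitable set of times.

**Theorem A** gives an algebraic rate in the full energy norm, without either extra hypothesis. Its proof (Section 3) needs no $\omega$-limit set, passage to the limit in the equations, splitting of times, or trapping argument. It uses only the classical Łojasiewicz inequality in $\mathbb R^N$, so the Łojasiewicz–Simon inequality is not assumed.

### Exponential attractors

[GT, Theorem 4.7] constructs an exponential attractor for regular initial data by the method of short trajectories [MP], which remains in current use [KLWX]. Besides the uniqueness estimate, that proof needs:

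- a second, refined estimate for differences of solutions;
- an estimate for the time derivatives of differences;
- compactness in a space of trajectories;
- an abstract attractor theorem.

Czaja and Sonner [CS] compare the standard criteria of squeezing, smoothing and quasi-stability.

**Theorem B** needs none of the four items above. Proposition 2 derives the required covering property directly from the uniqueness estimate. I have not found its pigeonhole argument in the literature. We also obtain uniqueness and exponential attraction for all finite-energy data.

No result of [GT] is used. The existence, uniqueness and regularity needed for Theorem B are proved here. Theorem A concerns any given energy solution, so the general existence theorem of [GT] is neither needed nor reproved.

### Borrowed ideas

Minimization over high modes is a classical variational reduction [Am]. Reducing to Łojasiewicz's inequality is Simon's idea [Si]. Making that inequality uniform on a compact level set is standard (see [BST]), as is adding the tail of the forcing to the energy (see [CJ]). The passage from coverings to an exponential attractor is also standard [Pr, CS]. The projected Galerkin scheme follows [EL].

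## 2. Setting and statements

Let $\Omega$ be a smooth compact Riemannian manifold of dimension $n\in\{2,3\}$, possibly with boundary. Write $(\cdot,\cdot)$ and $\|\cdot\|_0$ for the $L^2$ product and norm, and $\langle\cdot,\cdot\rangle$ for the associated duality. As in [GT], there are two Hilbert scales, with norms $\|\cdot\|_a$.

- **Velocities.** $V^a=D(\Lambda^a)$, where $\Lambda$ is positive and self-adjoint with compact inverse. We have $V^a\subset H^a$ for $a\ge0$. Fields in $V^1$ are divergence-free and vanish on $\partial\Omega$; the latter is the integration-by-parts assumption of [GT, §2.2].
- **Directors.** $W^a=D((I+A)^{a/2})$, where $A\ge0$ is a self-adjoint second-order elliptic operator in $L^2$ with smooth eigenfunctions. We have $W^2\subset H^2$, and $W^1$ is $H^1$ or $H^1_0$.

This covers closed manifolds and periodic, Dirichlet or Neumann conditions for the director. The exact form of $W^1$ matters only for the product estimates (16), whose compatibility with the boundary conditions is implicit in [GT].

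Let $\theta,\theta_2\ge0$. For all $a$, the operator $A_0:V^a\to V^{a-2\theta}$ is bounded and $Q:V^a\to V^{a+2\theta_2}$ is a symmetric isomorphism. They satisfy
$$
\langle Qu,u\rangle\ge c\|u\|_{-\theta_2}^2,\qquad
\langle A_0u,Qu\rangle\ge c\|u\|_{\theta-\theta_2}^2,\qquad
\langle A_0u,\Lambda^{2a}u\rangle\ge c_a\|u\|_{a+\theta}^2-C_a\|u\|_a^2 .
$$

Put $v=Qu$ and $(\nabla v)_{ij}=\nabla_jv_i$. Let $D$ and $\omega$ be the symmetric and skew parts of $\nabla v$. Define
$$
f(d)=(|d|^2-1)d,\qquad \rho=Ad+f(d),\qquad \mathcal N=(\rho-\lambda_2Dd)/\lambda_1,
$$
$$
\sigma=\mu_1(d\cdot Dd)\,d\otimes d+\mu_2\mathcal N\otimes d+\mu_3d\otimes\mathcal N+\mu_5Dd\otimes d+\mu_6d\otimes Dd .
$$
With $\kappa=-1/\lambda_1>0$, the system is
$$
u'+A_0u+B_0(u,u)=F+g,\qquad d'+\kappa\rho+T(v,d)=0. \tag{1}
$$
Here $B_0$ is bilinear, and
$$
\langle F,\varphi\rangle=(\rho,\varphi\cdot\nabla d)-(\sigma,\nabla\varphi),\qquad
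T(v,d)=v\cdot\nabla d-\omega d+\tfrac{\lambda_2}{\lambda_1}Dd .
$$
In the first term of $F$, [GT] has $Ad$ in place of $\rho$. This is equivalent because $\operatorname{div}\varphi=0$. When $v\notin H^1$, the terms of $T$ containing $\nabla v$ are defined by integration by parts.

The coefficients satisfy $\lambda_1=\mu_2-\mu_3<0$, $\lambda_2=\mu_5-\mu_6$, $\mu_1\ge0$, and one of the following:

1. $\mu_2+\mu_3=-\lambda_2$ and $\lambda_2^2\le-\lambda_1(\mu_5+\mu_6)$;
2. $(\lambda_2-\mu_2-\mu_3)^2<-4\lambda_1(\mu_5+\mu_6)$.

For $z=(u,d)$, set
$$
\mathbb H=V^{-\theta_2}\times W^1,\qquad |z|^2=\langle u,Qu\rangle+\|d\|_1^2,
$$
$$
\mathbb V=V^{\theta-\theta_2}\times W^2,\qquad \|z\|^2=\|u\|_{\theta-\theta_2}^2+\|d\|_2^2,
$$
$$
E(d)=\tfrac12\|A^{1/2}d\|_0^2+\tfrac14\int_\Omega(|d|^2-1)^2,\qquad
\mathcal E=\tfrac12\langle u,Qu\rangle+E(d).
$$
Note that $|z|^2\le C(1+\mathcal E)$ and $\mathcal E\le C(1+|z|^4)$.

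A *weak solution* is a weakly continuous map $z:[0,\infty)\to\mathbb H$ that belongs to $L^2_{\rm loc}([0,\infty);\mathbb V)$ and satisfies (1) weakly. It is an *energy solution* if, for some $c_0,C_0>0$,
$$
\mathcal E'+c_0\big(\|u\|_{\theta-\theta_2}^2+\|\rho\|_0^2\big)\le C_0\|g\|_{-\theta-\theta_2}^2 \tag{2}
$$
in distributions. Equivalently, the integrated inequality holds between almost every pair of times.

**Theorem A.** *Let $\theta,\theta_2\ge0$, and suppose that for some $\delta\in(0,1)$,*
$$
\int_t^\infty\|g\|^2_{-\theta-\theta_2}\le C(1+t)^{-1-\delta}\qquad(t\ge0).
$$
*For every energy solution there are $d_*\in W^2$ with $Ad_*+f(d_*)=0$ and $\chi\in(0,\delta/2]$ such that*
$$
\|u(t)\|_{-\theta_2}+\|d(t)-d_*\|_1\le C(1+t)^{-\chi}\qquad(t\ge0).
$$

This contains [GT, Theorems 5.4 and 5.5].

**Theorem B.** *Assume*
$$
\theta>0,\qquad\theta_2\ge1,\qquad-\theta_2<\beta\le\theta-\theta_2,\qquad n/2<r\le\min(2,\theta+\theta_2).
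$$
*Let $g\in V^{\beta-\theta}$ be independent of time. Suppose that $b(u,w,\varphi)=\langle B_0(u,w),\varphi\rangle$ is bounded on $V^\beta\times V^\beta\times V^{\theta-\beta}$, and that $b(u,w,Qw)=0$ for smooth $u,w$.*

*Then (1) has a unique weak solution $S(t)z_0$ for each $z_0\in\mathbb H$. It is an energy solution, and $S(t)$ preserves $\Upsilon=V^\beta\times W^r$. There is a set $\mathcal M$, bounded in $\Upsilon$, such that:*

- *(a) $\mathcal M$ is compact in $\mathbb H$, and $S(t)\mathcal M\subset\mathcal M$ for $t\ge0$;*
- *(b) its fractal dimension in $\mathbb H$ is finite, with the explicit bound of Proposition 2;*
- *(c) $\operatorname{dist}_{\mathbb H}(S(t)z_0,\mathcal M)\le C(R)2^{-t}$ whenever $|z_0|\le R$.*

*Moreover, there is a connected global attractor contained in $\mathcal M$.*

This contains [GT, Theorem 4.7 and Corollary 4.8], with $r=2s$. Indeed, those results assume $\theta>0$, $\theta_2\ge1$ and $4s-\theta-3\theta_2\le\beta\le\theta-\theta_2$, which gives $r\le\theta+\theta_2$. Their further condition $\beta<\theta-n/2$ is not needed.

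Besides textbook Sobolev theory and the analytic implicit function theorem, we use two classical facts.

**(Ł)** [Ło] If $e$ is real analytic near $x_0\in\mathbb R^N$, there are $p>1$ and $C$ such that $|e(x)-e(x_0)|\le C|\nabla e(x)|^p$ near $x_0$.

**(CR)** [Te, Ch. III, §1] Let $\mathbb V\subset\mathbb H\subset\mathbb V'$ be a Hilbert triple. If $z\in L^2\mathbb V\cap L^\infty\mathbb H$ and $z'\in L^2\mathbb V'+L^1\mathbb H$, then $z$ is continuous in $\mathbb H$ and $(|z|^2)'=2\langle z',z\rangle$ in distributions.

Here and below, $L^pX$ refers to a bounded time interval.

## 3. Proof of Theorem A

Let $P$ be the spectral projection of $A$ for the interval $[0,3]$. Its range $X$ is finite-dimensional and consists of smooth fields. Put $Z=W^1\cap\ker P$.

**Lemma 1.** *For each $x\in X$, the energy $E$ has a unique minimizer $m(x)$ on $x+Z$. The maps $m$ and $e=E\circ m$ are analytic. If $\nabla e(x)=0$, then $E'(m(x))=0$. For $d\in W^2$ with $\|d\|_1\le R$ and $x=Pd$,*
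$$
\tfrac14\|d-m(x)\|_1^2\le E(d)-e(x)\le4\|\rho\|_0^2,\qquad|\nabla e(x)|\le C_R\|\rho\|_0. \tag{3}
$$

*Proof.* Since $H^1\subset L^4$, the energy $E$ is a continuous polynomial on $W^1$. As $f'\ge-I$,
$$
E''(d)[q,q]\ge\|A^{1/2}q\|_0^2-\|q\|_0^2\ge\tfrac12\|q\|_1^2\qquad(q\in Z).
$$
So $E$ is uniformly convex on $x+Z$. Its unique minimizer is characterized by $E'(m(x))|_Z=0$. The derivative of this equation in the $Z$ direction is invertible by Lax–Milgram, so $m$ is analytic. The chain rule gives $\nabla e(x)=E'(m(x))|_X$, which proves the assertion about critical points.

With $q=d-m(x)\in Z$, convexity gives
$$
\tfrac14\|q\|_1^2\le E(d)-e(x)\le(\rho,q)\le\|\rho\|_0\|q\|_1 .
$$
Hence $\|q\|_1\le4\|\rho\|_0$, and the first part of (3) follows. Finally, $m$ is bounded and $E'$ is Lipschitz on bounded sets. Thus $|\nabla e(x)|\le C_R(\|\rho\|_0+\|q\|_1)$. ∎

**Step 1: a decreasing function.** Set $x(t)=Pd(t)$ and
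$$
G=C_0\int_t^\infty\|g\|^2_{-\theta-\theta_2}+(1+t)^{-1-\delta},\qquad
Y=\|u\|_{\theta-\theta_2}+\|\rho\|_0+(1+t)^{-1-\delta/2}.
$$
By (2), $\mathcal E+G$ agrees almost everywhere with a bounded, strictly decreasing function. Write this function as $\ell+\Psi(t)$, where $\ell$ is its limit. Then $z$ is bounded in $\mathbb H$, and
$$
\Psi>0,\qquad\Psi\to0,\qquad-\Psi'\ge cY^2\quad\text{a.e.} \tag{4}
$$
For almost every $t$,
$$
\Psi=(e(x)-\ell)+\Gamma,\qquad\Gamma:=\tfrac12\langle u,Qu\rangle+\big(E(d)-e(x)\big)+G\ge0. \tag{5}
$$
Let $p_0=(2+2\delta)/(2+\delta)\in(1,2)$. By (3) and the decay of $g$, we have $\Gamma\le C(Y^2+Y^{p_0})$. Since $\Gamma$ is bounded, it follows that $\Gamma\le CY^p$ for every $p\in(1,p_0]$.

**Step 2: the differential inequality.** Since $E$ is coercive, the sublevel sets of $e$ are compact. Cover $\{e=\ell\}$ by finitely many bounded open neighbourhoods given by (Ł). Their union contains $\{\ell\le e\le\ell+\eta\}$ for some $\eta>0$. Thus, for some $p\in(1,p_0]$,
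$$
e(\xi)-\ell\le C|\nabla e(\xi)|^p\qquad\text{whenever }e(\xi)\le\ell+\eta,
$$
the case $e(\xi)<\ell$ being trivial.

By (5), $e(x)-\ell\le\Psi\le\eta$ for almost all large $t$. Therefore (3) and (5) give
$$
\Psi\le CY^p .
$$
Together with (4), this yields
$$
(\Psi^{1-2/p})'\ge c,\qquad-(\Psi^{1-1/p})'\ge cY .
$$
Both inequalities may be integrated, because the increment of a nondecreasing function dominates the integral of its derivative. Put $\chi=(p-1)/(2-p)\le\delta/2$. For large $t$ we obtain
$$
\Psi(t)\le Ct^{-p/(2-p)}\le Ct^{-2\chi},\qquad\int_t^\infty Y\le C\Psi(t)^{1-1/p}\le Ct^{-\chi}. \tag{6}
$$

**Step 3: convergence.** Test the director equation with an eigenfunction $\psi\in X$. Moving derivatives off $v$ gives
$$
|(d,\psi)'|\le C\big(\|\rho\|_0+\|v\|_0\|d\|_1\big)\le CY .
$$
Thus $|x'|\le CY$. By (6), there is $x_*\in X$ with $|x(t)-x_*|\le Ct^{-\chi}$.

Since $Y$ is integrable, there are times $t_j\to\infty$ at which (3) and (5) hold and $Y(t_j)\to0$. Passing to the limit gives $\nabla e(x_*)=0$ and $e(x_*)=\ell$. So $d_*=m(x_*)$ is a critical point of $E$. As $Ad_*=-f(d_*)\in L^2$, it lies in $W^2$.

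Finally, (3), (5), (6) and Taylor's formula at $x_*$ give
$$
c\big(\|u\|_{-\theta_2}^2+\|d-m(x)\|_1^2\big)\le\Gamma=\Psi+e(x_*)-e(x)\le\Psi+C|x-x_*|^2\le Ct^{-2\chi}.
$$
Also $\|m(x)-d_*\|_1\le C|x-x_*|$. This proves the estimate for almost all large $t$. Weak continuity and boundedness extend it to all $t\ge0$. ∎

## 4. A pigeonhole criterion for exponential attractors

**Proposition 2.** *Let $(\mathbb V,\|\cdot\|)$ be compactly embedded in a Banach space $(\mathbb H,|\cdot|)$. Let $S(t)$ be a semigroup of continuous maps of $\mathbb H$, and let $\mathcal B$ be a nonempty, bounded, positively invariant set. Suppose that for some $L\ge1$ and $\alpha\in(0,1]$, and all $x,y\in\mathcal B$,*
$$
\sup_{0\le t\le1}|S(t)x-S(t)y|^2+\int_0^1\|S(t)x-S(t)y\|^2dt\le L^2|x-y|^2, \tag{7}
$$
$$
|S(t)x-x|\le Ct^\alpha\qquad(0\le t\le1). \tag{8}
$$
*Let $N$ be twice the largest number of points in $\{\|y\|\le2L\}$ whose mutual $\mathbb H$-distances exceed $1/(4L)$. Then there is a compact positively invariant set $\mathcal M\subset\overline{\mathcal B}$ with*
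$$
\dim_F\mathcal M\le\log_2N+1/\alpha,\qquad
\sup_{x\in\mathcal B}\operatorname{dist}(S(t)x,\mathcal M)\le2^{1-t}\operatorname{diam}\mathcal B .
$$

*Proof.* The number $N$ is finite by compactness of the embedding.

*Claim: if $U\subset\mathcal B$ has diameter at most $\varepsilon$, then $S(1)U$ is a union of at most $N$ sets of diameter at most $\varepsilon/2$.*

Take trajectories $z_1,\dots,z_m$ starting in $U$ whose mutual distances at time 1 exceed $\varepsilon/4$. Since $S(1-t)$ is $L$-Lipschitz on $\mathcal B$, their mutual distances exceed $\varepsilon/(4L)$ at **every** time $t\in[0,1]$. Summing the integral bounds in (7), we find **one** time $t$ at which
$$
\sum_{i=1}^m\|z_i(t)-z_1(t)\|^2\le mL^2\varepsilon^2 .
$$
At that time, at least half of the points $(z_i(t)-z_1(t))/\varepsilon$ lie in $\{\|y\|\le2L\}$. Hence $m\le N$. For a maximal such family, the closed balls of radius $\varepsilon/4$ about the points $z_i(1)$ cover $S(1)U$. This proves the claim.

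Put $R=\operatorname{diam}\mathcal B$. By induction, $S(j)\mathcal B$ contains a $2^{-j}R$-net $\Sigma_j$ with at most $N^j$ points. Define
$$
\mathcal M=\overline{\bigcup_{j\ge0}\ \bigcup_{t\ge0}S(t)\Sigma_j}.
$$
This set is positively invariant by continuity. The attraction estimate follows from $S(t)\mathcal B\subset S(\lfloor t\rfloor)\mathcal B$.

Fix an integer $J\ge1$. The sets $S(t)\Sigma_j$ with $j\ge J$ or $t\ge J$ lie in $S(J)\mathcal B$, and so within distance $2^{-J}R$ of $\Sigma_J$. The rest of the union consists of at most $JN^J$ trajectory arcs of duration $J$. By (8), each arc is covered by $CJ2^{J/\alpha}$ balls of radius $2^{-J}$.

Thus $CJ^2N^J2^{J/\alpha}$ balls of radius $C2^{-J}$ cover $\mathcal M$. This gives compactness and the dimension bound. ∎

## 5. Proof of Theorem B

The embedding $\mathbb V\subset\mathbb H$ is compact because $\theta>0$. We construct the semigroup and verify (7) and (8).

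### 5.1. Bounds on the nonlinear terms

Put $[d]=\|d\|_{L^\infty}+\|\nabla d\|_{L^3}$. The Agmon and Gagliardo–Nirenberg inequalities, and the assumption $\theta_2\ge1$, give
$$
[d]^2\le C\|d\|_1\|d\|_2,\qquad\|v\|_1\le C\|u\|_{-\theta_2}. \tag{9}
$$
The force $F$ is a sum of multilinear expressions in $(\rho,d)$, in $(v,d,d)$ and in $(v,d,d,d,d)$. Hölder's inequality and $H^1\subset L^6$ bound each of them in $V^{-1}$ by a product of norms: $\|\cdot\|_0$ for $\rho$, $\|\cdot\|_1$ for $v$, and $[\,\cdot\,]$ for each director argument. The same applies to $T$ in $L^2$. In particular,
$$
\|F\|_{-1}\le C\big(\|\rho\|_0[d]+\|v\|_1([d]^2+[d]^4)\big),\qquad\|T(v,d)\|_0\le C\|v\|_1[d]. \tag{10}
$$

Set $\gamma=\theta-2\theta_2-\beta\in[-\theta_2,\theta-\theta_2)$. Polarize the identity $b(u,w,Qw)=0$ and use density. For $u,w,\varphi\in V^{\theta-\theta_2}$, this gives
$$
|b(u,w,Q\varphi)|=|b(u,\varphi,Qw)|\le C\|u\|_\beta\|w\|_\gamma\|\varphi\|_\beta . \tag{11}
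$$
The indices $\beta$ and $\gamma$ are symmetric about the midpoint of $[-\theta_2,\theta-\theta_2]$. With $a=(\beta+\theta_2)/\theta\in(0,1]$, interpolation therefore gives
$$
\|u\|_\beta\|w\|_\gamma\le\|u\|_{-\theta_2}^{1-a}\|u\|_{\theta-\theta_2}^{a}\,\|w\|_{-\theta_2}^{a}\|w\|_{\theta-\theta_2}^{1-a}. \tag{12}
$$

### 5.2. The uniqueness estimate

Let $z_1,z_2$ be weak solutions with $|z_i|\le R$ on $[0,1]$. Constants in this subsection may depend on $R$. Put
$$
k=1+\|z_1\|+\|z_2\|\in L^2(0,1).
$$
Then $\|v_i\|_1\le C$ and $\|\rho_i\|_0+[d_i]^2\le Ck$.

In the triple $\mathbb V\subset\mathbb H\subset\mathbb V'$, pairing with $(\varphi,\psi)$ means testing the two equations with $Q\varphi$ and $(I+A)\psi$. By (10), $\|F_i\|_{-\theta_2}\le Ck^2$. By (10)–(12), all the other terms in $z_i'$ are bounded by $Ck$ in $\mathbb V'$. Thus (CR) applies.

For $z=(u,d)=z_1-z_2$ and $v=Qu$, we have
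$$
\|v\|_1+\|f(d_1)-f(d_2)\|_0\le C|z|,\qquad\|\rho_1-\rho_2\|_0\le C\|z\|,\qquad[d]^2\le C|z|\,\|z\| .
$$
Changing one argument at a time in the multilinear expressions gives
$$
\|F_1-F_2\|_{-1}\le C\big(k^{1/2}\|z\|+k^{3/2}[d]+k^2|z|\big)\le C\big(k\|z\|+k^2|z|\big),
$$
$$
\|T(v_1,d_1)-T(v_2,d_2)\|_0\le C\big(k^{1/2}|z|+[d]\big).
$$
When tested with $Qu$, the difference of the convective terms equals $b(u,u_1,Qu)$. By (11) and (12), its absolute value is at most $Ck|z|\,\|z\|$.

Testing the difference of the equations with $Qu$ and $(I+A)d$ therefore gives
$$
\tfrac12(|z|^2)'+c\|z\|^2\le C\big(k|z|\,\|z\|+k^2|z|^2+|z|^{1/2}\|z\|^{3/2}\big).
$$
By Young's inequality,
$$
(|z|^2)'+c\|z\|^2\le Ck^2|z|^2 . \tag{13}
$$
Gronwall's lemma proves uniqueness.

### 5.3. Existence and dissipation

Regard $\rho$ temporarily as an arbitrary field. The relations $\lambda_1=\mu_2-\mu_3$, $\lambda_2=\mu_5-\mu_6$ and $\rho=\lambda_1\mathcal N+\lambda_2Dd$ give
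$$
\sigma:\nabla v=\mu_1(d\cdot Dd)^2+(\mu_2+\mu_3)\mathcal N\cdot Dd+(\mu_5+\mu_6)|Dd|^2+\rho\cdot\omega d .
$$
Since $\kappa\rho+T=v\cdot\nabla d-\omega d-\mathcal N$, it follows that
$$
(\kappa\rho+T,\rho)-\langle F,v\rangle=\int_\Omega\big(\mu_1(d\cdot Dd)^2+q\big)\ge c\|\rho\|_0^2, \tag{14}
$$
where
$$
q=-\lambda_1|\mathcal N|^2+(\mu_2+\mu_3-\lambda_2)\mathcal N\cdot Dd+(\mu_5+\mu_6)|Dd|^2 .
$$
To check the inequality in (14), note that in case 1 we have $q=\kappa|\rho|^2+(\mu_5+\mu_6+\lambda_2^2/\lambda_1)|Dd|^2\ge\kappa|\rho|^2$. In case 2, $q$ is positive definite in $(\mathcal N,Dd)$.

Seek $u_j$ and $d_j$ in the spans of the first $j$ eigenfunctions $\varphi_i$ of $\Lambda$ and $\psi_i$ of $A$. Impose (1) tested with $Q\varphi_i$ and $\psi_i$ for $i\le j$. In these equations, replace $\rho$ everywhere by the projection $\rho_j$ of $Ad_j+f(d_j)$ onto the second span. Start from the $\mathbb H$-orthogonal projection of $z_0$.

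Testing with $Qu_j$ and $\rho_j$ and using (14) gives (2). Moreover,
$$
(\rho_j,d_j)=\|A^{1/2}d_j\|_0^2+\int_\Omega(|d_j|^4-|d_j|^2),
$$
so $E(d_j)\le C(1+\|\rho_j\|_0^2)$. Hence $\mathcal E'+c\mathcal E\le C$. Also $\|d_j\|_2\le\|\rho_j\|_0+C(1+\|d_j\|_1^3)$. The approximations are therefore global and satisfy, uniformly in $j$,
$$
|z(t)|^2\le C+C|z_0|^4e^{-ct},\qquad\int_t^{t+2}\|z\|^2\le C(|z_0|). \tag{15}
$$

We pass to the limit on bounded time intervals. We have $\|\sigma_j\|_{L^1}\le C(1+\|z_j\|)$. Together with (10)–(12), this shows that each coordinate $\langle u_j,Q\varphi_i\rangle$ or $(d_j,\psi_i)$ has its time derivative bounded in $L^2$. By Arzelà–Ascoli, a subsequence converges weakly in $\mathbb H$, at every time, to a weakly continuous $z$. The $L^2\mathbb V$ bound makes the high modes uniformly small in $L^2\mathbb H$. So $z_j\to z$ strongly in $L^2\mathbb H$ and weakly in $L^2\mathbb V$.

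By (9), $d_j$ is bounded in $L^\infty L^6\cap L^4L^\infty\subset L^{10}_{t,x}$, so it converges in $L^8_{t,x}$. Thus $\nabla d_j$ and all polynomials of degree at most four in $d_j$ converge strongly in $L^2_{t,x}$. The fields $\rho_j$, $v_j$ and $\nabla v_j$ converge at least weakly there, to $\rho$, $v$ and $\nabla v$. This handles $F$ and $T$.

The convective term converges by (11), since $u_j\to u$ weakly in $L^2V^\beta$ and strongly in $L^2V^\gamma$. Hence $z$ is a weak solution. It inherits (2) and (15) by lower semicontinuity.

The semigroup $S(t)$ is now defined. By (13), (15) and Gronwall's lemma, **it satisfies (7) on every bounded subset of $\mathbb H$.**

### 5.4. Regularity

**Lemma 3.** *If $z_0\in\Upsilon$, then $z$ is bounded in $\Upsilon$ on $[0,2]$. It is also $\alpha$-Hölder continuous there with values in $\mathbb H$, where $\alpha=\frac12\min(a,1-1/r)$. The bounds depend only on $\|z_0\|_\Upsilon$.*

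*Proof.* Let $k=1+\|z\|$. We use the following linear observation twice.

Let $X_1\subset X_0\subset X_{-1}$ be a separable Hilbert triple. Let $\mathcal L:X_1\to X_{-1}$ be bounded, with $\langle\mathcal Ly,y\rangle\ge c\|y\|_{X_1}^2-C\|y\|_{X_0}^2$. Suppose that $K(t):X_0\to X_{-1}$ and $h(t)\in X_{-1}$ are measurable, with norms at most $Ck(t)$. Then the Galerkin approximations of
$$
y'+\mathcal Ly+K(t)y=h,\qquad y(0)\in X_0,
$$
satisfy
$$
(\|y\|_{X_0}^2)'+c\|y\|_{X_1}^2\le Ck^2(1+\|y\|_{X_0}^2).
$$
So this equation has a solution bounded in $C([0,2];X_0)\cap L^2X_1$, with $y'$ bounded in $L^2X_{-1}$.

*The director.* Since $r>n/2$, multiplication by an $H^r$ field is bounded on $L^2$ and on $H^1$. It maps $H^1$ into $H^1_0$ if the field vanishes on $\partial\Omega$. By interpolation, multiplication by $v\in V^r$ or by $y\in W^r$ maps $H^{r-1}$ into $W^{r-1}$. Using $r\le\theta+\theta_2$ and (9), we get
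$$
\|T(v,y)\|_{r-1}\le C\|v\|_r\|y\|_r\le Ck\|y\|_r,\qquad\|f(d)\|_1\le C(1+[d]^2)\|d\|_1\le Ck. \tag{16}
$$
Apply the observation with
$$
X_i=W^{r+i},\qquad\mathcal L=\kappa A,\qquad K=T(v,\cdot),\qquad h=-\kappa f(d),\qquad y(0)=d_0 .
$$
The difference $w=y-d$ solves $w'+\kappa Aw+T(v,w)=0$ with $w(0)=0$. Testing with $(I+A)w$ and using (9) and (10) gives $(\|w\|_1^2)'\le C\|w\|_1^2$. Thus $d=y$. So $d$ is bounded in $W^r$, and $d'$ is bounded in $L^2W^0$.

*The velocity.* We now have $\|d\|_{L^\infty}\le C$ and $\|\varphi\cdot\nabla d\|_0\le C\|\varphi\|_1$. Hence $\|F\|_{-1}\le Ck$. As $\beta-\theta\le-1$, the observation applies with
$$
X_i=V^{\beta+i\theta},\qquad\mathcal L=A_0,\qquad K=B_0(u,\cdot),\qquad h=F+g,\qquad y(0)=u_0 .
$$
The difference $w=y-u$ solves $w'+A_0w+B_0(u,w)=0$ with $w(0)=0$. By (11), (12) and (CR), we may test with $Qw$. This gives $\langle w,Qw\rangle'\le0$, so $u=y$. Thus $u$ is bounded in $V^\beta$, and $u'$ is bounded in $L^2V^{\beta-\theta}$.

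It follows that $z$ is $\frac12$-Hölder continuous in $V^{\beta-\theta}\times W^0$. Interpolation with the bound in $V^\beta\times W^r$ gives the stated exponent in $\mathbb H$. ∎

### 5.5. Conclusion

Lemma 3 shows that $S(t)$ preserves $\Upsilon$. By (15), a fixed ball $\mathcal B_0\subset\mathbb H$ absorbs $\{|z_0|\le R\}$ by time $C\log(2+R)$. The set
$$
\mathcal B=\bigcup_{t\ge1}S(t)\mathcal B_0
$$
is bounded in $\mathbb H$, positively invariant and absorbing. It satisfies (7) by Section 5.3.

Let $z_0\in\mathcal B_0$ and $t\ge1$. By (15), there is $t_0\in[t-1,t]$ with $\|z(t_0)\|\le C$. Since $\mathbb V\subset\Upsilon$, Lemma 3 applies on $[t_0,t_0+2]\supset[t,t+1]$. Hence $\mathcal B$ is bounded in $\Upsilon$ and satisfies (8).

Proposition 2 now gives $\mathcal M$ with properties (a)–(c). It is bounded in $\Upsilon$ because closed balls of $\Upsilon$ are closed in $\mathbb H$.

Finally, a semigroup of continuous maps with a compact set attracting all bounded sets has a global attractor $\mathcal A$ contained in that set [CS, Theorem 2.3]. Let $U$ be a ball containing $\mathcal A$. The connected sets $S(t)U$ contain $\mathcal A$ and eventually lie in any neighbourhood of it. So $\mathcal A$ is connected. ∎
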